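\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
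\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Img}{\mathrm{Im}\,}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\du}[1]{\widehat{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\begin{document}

\begin{center}
\textbf{\Large Shafarevich--Tate groups of elliptic curves\\
related to a given cyclic cubic extension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\noindent\textbf{Abstract.}\quad
Kozuma attached to a cyclic cubic extension $K/F$ a family of elliptic curves with a $3$-isogeny. He bounded their Selmer groups by unit and class groups of $K$, and he found the Shafarevich--Tate group in a special case. We replace the bound by an equality. For every $K/F$ we then construct infinitely many members of the family of rank exactly one (two if $\zeta_3\in F$) with prescribed elementary $3$-primary Shafarevich--Tate groups. Over $\Q$ we obtain his isomorphism between a Shafarevich--Tate group and a class group for every cyclic cubic field. When that class group has odd $3$-rank, the curves are obtained as Jacobians of locally soluble sections, and the existence of a rational point on these sections rests on the recently announced $3$-converse theorem.

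\section{Introduction}

Let $K/F$ be a cyclic cubic extension of number fields with group $G=\langle\sigma\rangle$, and let $\{1,\alpha_1,\alpha_2\}$ be a basis of $K$ over $F$. The equation
$$\N_{K/F}(x+y\alpha_1+z\alpha_2)=w^3$$
defines a cubic surface $\X\subset\mathbb P^3$. Let $H/F$ be a hyperplane through $[1,0,0,1]$ which is not tangent to $\X$. The section $\X_H$ is an elliptic curve with a rational point of order $3$. Write $\phi:\X_H\to\du{\X_H}$ for the resulting isogeny and $\du\phi$ for its dual. Kozuma \cite[Theorem 1.2]{Koz} bounded the Selmer group $S^{(\du\phi)}(\du{\X_H}/F)$ from above by unit and class groups of $K$.

His sharper result concerns the following sections. Let $T(K/F)$ be the set of $t\in F$ for which
$$\fr g(x;t)=x^3+tx^2-(t+3)x+1$$
has splitting field $K$. For such a $t$ take the basis $\{1,\alpha,\alpha^2\}$, with $\alpha$ a root, and let $\X_t$ be the section $z=0$. For $F=\Q$ put
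$$C_K:=\Cl_K^G\cap\Cl_K^{\sigma-1}.$$
This is the group denoted ${}_{\N}\Cl_K^G[3]$ in \cite{Koz} (Lemma \ref{genus}). By \cite[Theorem 1.3]{Koz},
\begin{equation}\label{kozuma}
\Sha(\du{\X_t}/\Q)[\du\phi]\simeq C_K
\end{equation}
if $t\in\Z$, $t^2+3t+9\notin\Q_3^{*3}$, and $G$ acts trivially on $\Cl_K$. The last hypothesis makes both sides zero, and it cannot simply be dropped (Example \ref{ex}). We shall see that no hypothesis on $K$ is needed once the section is allowed to vary.

We begin with the exact form of the bound. Fix a character $\chi:G_F\to\FF$ which cuts out $K$. For a place $v$ of $F$ let $W_v\subset F_v^*/F_v^{*3}$ be the image of $\X_H(F_v)$ under the connecting map for $\du\phi$. Let $U_H$ be the group of id\`eles of $K$ whose norm lies in $W_v$ at every $v$, and put
\begin{equation}\label{tau}
\Cl_H:=\mathbb I_K/K^*U_H,\qquad
\tau_H:=\dim\mu_3(F)-1+\sum_v\bigl(\dim W_v-\dim\mu_3(F_v)\bigr).
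\end{equation}
The group $\Cl_H$ is a quotient of a ray class group of $K$, and it is killed by $3$.

\begin{theorem}\label{exact}
For every $K/F$ and every $H$ as above,
$$S^{(\phi)}(\X_H/F)/\langle\chi\rangle\simeq\Hom(\Cl_H,\FF),\qquad
\dim S^{(\du\phi)}(\du{\X_H}/F)=1+\dim\Cl_H+\tau_H.$$
\end{theorem}

This is a short application of duality. The substance of the paper is in the next two theorems, which separate the Selmer group into its Mordell--Weil and Shafarevich--Tate parts. When $\zeta_3\notin F$ we define in \eqref{tauK} an integer $\tau(K/F)$, which depends only on the places above $3$ and $\infty$. One always has $\tau(K/\Q)=-1$.

\begin{theorem}\label{main}
Let $K/F$ be any cyclic cubic extension of number fields, and let $a,b\ge0$ be integers.

{\rm(i)} Suppose $\zeta_3\notin F$. There are infinitely many pairwise non-isomorphic curves $\X_t/F$, $t\in T(K/F)$, with
\begin{gather*}
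\rank\X_t(F)=1,\\
\Sha(\du{\X_t}/F)[3^\infty]=\Sha(\du{\X_t}/F)[\du\phi]\simeq(\Z/3\Z)^a,\\
\Sha(\X_t/F)[3^\infty]=\Sha(\X_t/F)[\phi]\simeq(\Z/3\Z)^b,
\end{gather*}
if and only if $a$ and $b$ are even and $a-b\ge\tau(K/F)$.

{\rm(ii)} Suppose $\zeta_3\in F$, so that $\du{\X_t}\simeq\X_t$ and the rank is even. Then the same holds with rank $2$ if and only if $a=b$ is even.
\end{theorem}

\begin{theorem}\label{class}
Let $K/\Q$ be any cyclic cubic field. There are infinitely many everywhere locally soluble hyperplane sections of $\X$ whose Jacobians $E$ are pairwise non-isomorphic over $\Q$, have $3^\infty$-Selmer corank $1$, and satisfy
\begin{gather*}
\dim S^{(\phi)}(E/\Q)=\dim S^{(\du\phi)}(\du E/\Q)=1+\dim C_K,\\
E(\Q)/\du\phi\bigl(\du E(\Q)\bigr)\simeq\Z/3\Z,\qquad
\Sha(\du E/\Q)[\du\phi]\simeq C_K.
\end{gather*}
If $\dim C_K$ is even, each of these sections is isomorphic to a curve $\X_t$ of rank $1$, and $\Sha(\du E/\Q)[3^\infty]\simeq C_K$. If $\dim C_K$ is odd, each is isomorphic to a curve $\X_t$ of rank $1$ provided that $\Sha(E/\Q)[3^\infty]$ is finite.
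\end{theorem}

The preprint \cite[Theorem 1.1]{OA} (see also \cite{BT}) states that an elliptic curve over $\Q$ of $p^\infty$-Selmer corank at most $1$, for any one prime $p$, has finite Shafarevich--Tate group. That result removes the proviso in the last sentence. We have not been able to remove it by our own methods. None of the three theorems, as stated, depends on \cite{OA}.

The following notation is used throughout.
\begin{center}
\begin{tabular}{ll}
$\dim$ &: dimension over $\FF$.\\
$\N$, $\Tr$ &: norm and trace of $K/F$, or of $K_v:=K\otimes F_v$ over $F_v$.\\
$\zeta$, $k$ &: a fixed primitive cube root of unity, and the field $F(\zeta)$.\\
$\rec$ &: the Artin map, sending uniformizers to arithmetic Frobenius.\\
$\fr i(\xi)$ &: the fractional ideal of an id\`ele $\xi$.\\
$\partial$, $[g,h]$ &: the coboundary, and the commutator $ghg^{-1}h^{-1}$.
\end{tabular}
\end{center}

In \S\ref{first} we describe the curves $\X_t$ by elements of $K$ of trace zero. In \S\ref{descent} we prove Theorem \ref{exact} and compare the descents on two cubic twists. Earlier work is discussed in \S\ref{sha}, where Theorems \ref{main} and \ref{class} are proved. Two ingredients of those proofs are postponed: a third descent to \S\ref{third}, and the construction of elements of trace zero with prescribed prime factors to \S\ref{construction}.

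\section{First properties of the sections $\X_t$}\label{first}

For $n\in F^*$ let $E_n$ be the curve $y^2+ny=x^3$, and let $\phi:E_n\to\du E_n$ be the quotient by $\langle(0,0)\rangle$. These depend only on $n$ modulo cubes. By \cite[Theorem 1.1]{Koz} we have $\X_t\simeq E_{t^2+3t+9}$, compatibly with $\phi$.

Let $F_\bullet$ be $F$ or one of its completions, and let
$$\delta:\du E_n(F_\bullet)\to\Hom(G_{F_\bullet},\FF),\qquad
\du\delta:E_n(F_\bullet)\to F_\bullet^*/F_\bullet^{*3}$$
be the connecting maps. We have $\du\delta(x,y)=y$ for $y\ne0$. Write $W_v(n)$ for the image of $\du\delta$ over $F_v$. By local duality, the image of $\delta$ over $F_v$ consists of the characters which kill $W_v(n)$. Over $F$ there is the usual formula \cite[(4.1)]{Koz}
\begin{equation}\label{rank}
\rank E_n(F)=\dim\Img\delta+\dim\Img\du\delta-\dim\mu_3(F)-1.
\end{equation}

We call $n\in F_\bullet^*$ \emph{admissible} if $n=\N\gamma$ for some $\gamma\in K\otimes F_\bullet$ with $\Tr\gamma=0$.

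\begin{lemma}\label{adm}
The curve $D_n:\Tr\gamma=0,\ \N\gamma=nw^3$ is the torsor under $E_n$ defined by $\pm\chi$. Hence $n$ is admissible if and only if $\chi\in\Img\delta$. If $n\in F^*$ is admissible and is not a cube in $K$, then $E_n\simeq\X_t$ for some $t\in T(K/F)$.
\end{lemma}

\begin{proof}
The curve $X_1+X_2+X_3=0$, $X_1X_2X_3=nw^3$ is isomorphic to $E_n$ by $(x,y)=(-nw/X_2,\,nX_1/X_2)$. Its three points with $w=0$ form $E_n[\phi]$. The cyclic permutation of the $X_i$ has no fixed point and permutes these three points, so it is translation by a generator of $E_n[\phi]$. Twisting by $\chi$ gives $D_n$. If $D_n$ has an $F_\bullet$-point, it has one with $w\ne0$. Indeed the points with $w=0$ are not defined over $F$, and a smooth curve with a point over a local field has infinitely many. This proves the first two assertions.

Let $n=\N\gamma$ with $\Tr\gamma=0$, and put $\alpha=-\gamma^\sigma/\gamma$. If $\alpha\in F$ then $n=\gamma^3$, so $\alpha$ generates $K$. We have $\alpha^{\sigma^2}=1/(1-\alpha)$, and hence $\alpha$ is a root of $\fr g(x;-\Tr\alpha)$. Finally $\alpha-\alpha^\sigma=\Tr(\gamma\gamma^\sigma)/(\gamma\gamma^\sigma)$, so that $t^2+3t+9=\pm\N(\alpha-\alpha^\sigma)\in nF^{*3}$.
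\end{proof}

\begin{lemma}\label{local}
We have $n\in W_v(n)$ for all $v$. For $v\nmid3\infty$, the group $W_v(n)$ is the group of unit classes if $3\mid v(n)$, and is $\langle n\rangle$ otherwise. For $F_v=\Q_3$ we have $W_v(n)=\langle n\rangle$ if $n=1$, if $n=2$, or if $v(n)=2$.
\end{lemma}

\begin{proof}
The point $(0,-n)$ gives the class of $n$. The case $v\nmid3\infty$, $3\mid v(n)$ is that of good reduction. Suppose $3\nmid v(n)$ and $y(y+n)=x^3\neq0$. Then one of $y$, $n$, $y+n$ has larger valuation than the other two. For $v\nmid3$ the ratio of those two is a cube, and in each of the three cases this gives $y\in\langle n\rangle$. If $F_v=\Q_3$ and $v(n)=2$, the valuations differ by at least $2$, and the same argument applies.

Now let $F_v=\Q_3$ and let $n$ be a unit. Then $3\mid v(y)$, so $W_v(n)\subset\Z_3^*/\Z_3^{*3}=\langle2\rangle$. For $n=1$ the elements $y$, $y+1$ are not both units, since their product would then be $2$ modulo $9$. So the valuations differ by at least $3$, and $y$ is a cube.
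\end{proof}

A \emph{trace-zero id\`ele} is an id\`ele $\bg=(\gamma_v)$ of $K$ with $\Tr\gamma_v=0$ for all places $v$ of $F$. Define $\tau(\bg)$ by the formula for $\tau_H$ in \eqref{tau}, with $W_v=W_v(\N\gamma_v)$. Define $\tau(n)$ for $n\in F^*$ in the same way, with $W_v=W_v(n)$. If $\zeta\notin F$ and $F$ has $r_2$ complex places, put
\begin{equation}\label{tauK}
\tau(K/F):=-1-r_2+\sum_{v\mid3}\ \min_{n\in F_v^*\text{ admissible}}\bigl(\dim W_v(n)-\dim\mu_3(F_v)\bigr).
\end{equation}

\begin{lemma}\label{min}
If $\zeta\notin F$, then $\tau(K/F)$ is the least value of $\tau(\bg)$ on trace-zero id\`eles. Moreover $\tau(K/\Q)=-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, a place $v\nmid3\infty$ contributes $1$ to $\tau(\bg)$ if $\zeta\notin F_v$ and $3\nmid v(\N\gamma_v)$, and contributes $0$ otherwise. If such a $v$ ramifies in $K$, then $\zeta\in F_v$. If it is inert, $K_v$ contains a unit of trace zero. If it splits, take $\gamma_v=(1,1,-2)$ for $v\nmid2$ and $\gamma_v=(8,1,-9)$ for $v\mid2$. So all these contributions can be made zero together. Over $\Q_3$ the group $W_3(1)$ is trivial, so $1$ is admissible by Lemma \ref{adm}, and the minimum in \eqref{tauK} is $0$.
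\end{proof}

\section{Descent theory via $3$-isogeny}\label{descent}

\subsection{On the Selmer groups of an arbitrary section}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $W\subset\mathbb I_F$ be the group of id\`eles whose class lies in $W_v$ for all $v$. By local duality and class field theory, $S^{(\phi)}(\X_H/F)$ is the dual of $\mathbb I_F/F^*W$. It contains $\chi$ by \cite[Remark 4.2]{Koz}, so each $W_v$ consists of local norms. The norm maps $\Cl_H$ onto the kernel of $\chi$ in $\mathbb I_F/F^*W$.

This map is injective. If $\N\xi\in cW$ with $c\in F^*$, then $c$ is a norm everywhere locally. By Hasse's theorem $c=\N\beta$ with $\beta\in K^*$, and then $\xi/\beta\in U_H$. The first assertion follows. The second follows from the duality formula of Cassels and Greenberg--Wiles \cite[(8.7.9)]{NSW}, which here reads
\begin{equation}\label{GW}
\dim S^{(\du\phi)}-\dim S^{(\phi)}=\tau_H.\qedhere
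\end{equation}
\end{proof}

\subsection{On the Selmer groups of cubic twists}

Over $k$ the curve $E_n$ has complex multiplication $[\zeta](x,y)=(\zeta^2x,y)$. Put $\lambda=[\zeta]-1$, and identify $E_n[\lambda]=\langle(0,0)\rangle$ with $\FF$. For $u\in k^*$ define $\kappa_u$ by $g(\sqrt[3]u)=\zeta^{\kappa_u(g)}\sqrt[3]u$. This identifies $k^*/k^{*3}$ with $\Hom(G_k,\FF)$. Let
$$S(n):=S^{(\lambda)}(E_n/k)\subset\Hom(G_k,\FF),$$
and let $\W_w(n)$ be its local condition at a place $w$ of $k$. Over $k$ both $\phi$ and $\du\phi$ agree with $\lambda$ up to isomorphisms. So $\W_w(n)$ is described by Lemma \ref{local}, and it is its own annihilator for the cup product. We normalize the invariant maps so that
$$\inv_w(\kappa_u\cup e)=w(u)\,e(\Frob_w)\quad\text{for unramified characters } e.$$
Recall that the invariants of a class in $H^2(k,\FF)$ sum to zero and determine the class.

Suppose $\zeta\notin F$. Fix $c\in G_K\setminus G_k$, and write $\bar g=cgc^{-1}$. On replacing $c$ by $c^3$ we may assume that $\Hom(G_F,\FF)$ kills $c$. A subspace $V\subset\Hom(G_k,\FF)$ which is \emph{stable} under $c$ splits as $V^+\oplus V^-$, where $V^+$ comes from $F^*/F^{*3}$ and $V^-$ from $\Hom(G_F,\FF)$. Thus
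\begin{equation}\label{sign}
b(\bar g)=\mp b(g)\qquad(b\in V^\pm,\ g\in G_k).
\end{equation}
Since $[k:F]$ is prime to $3$, restriction identifies $S^{(\du\phi)}(\du E_n/F)$ with $S(n)^+$ and $S^{(\phi)}(E_n/F)$ with $S(n)^-$, and likewise for the subgroups coming from points. As in \eqref{GW}, $\dim S(n)^+-\dim S(n)^-=\tau(n)$. When $\zeta\in F$, every subspace is regarded as stable.

In the next two lemmas, $m,u\in F^*$, and $\Sigma$ is a finite set of places of $F$ containing those above $3\infty$ and those at which $m$ is not a unit. We assume that $u$ is a cube at each place of $\Sigma$, and we let $\mathcal R$ be the set of primes $w$ of $k$ with $3\nmid w(u)$. We also write $\Sigma$ for the set of places of $k$ above $\Sigma$.

\begin{lemma}\label{twist}
Let $V$ be the kernel of $S(m)\to\FF^{\mathcal R}$, $b\mapsto(b(\Frob_w))_w$. If the image has codimension $1$, then $S(mu)=\langle\kappa_{mu}\rangle\oplus V$.
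\end{lemma}

\begin{proof}
The local conditions for $m$ and $mu$ agree outside $\mathcal R$, so $V\subset S(mu)$. Let $\kappa_z\in S(mu)$. For $b\in S(m)$, reciprocity applied to $\kappa_z\cup b$ gives $\sum_{w\in\mathcal R}w(z)b(\Frob_w)=0$. Thus $(w(z))_w$ lies on a fixed line of $\FF^{\mathcal R}$, which is spanned by $(w(mu))_w$. After subtracting a multiple of $\kappa_{mu}$ we may assume that $\kappa_z$ is unramified on $\mathcal R$. There $\W_w(mu)$ is a ramified line, so $\kappa_z$ is locally trivial. Hence $\kappa_z\in V$.
\end{proof}

\subsection{On the Cassels--Tate pairing}

Call a local cocycle \emph{Kummer} if its class comes from a local point. Let $a$ be a cocycle representing a class in $S^{(\lambda^j)}(E_n/k)$, and let $b\in S(n)$. There are Kummer cocycles $A_w$ with values in $E_n[\lambda^{j+1}]$ such that $\lambda A_w=a|_{G_w}$. There is also a global cocycle $A$ with $\lambda A=a$, because the obstruction in $H^2(k,\FF)$ is locally trivial. Put
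\begin{equation}\label{CT}
\langle a,b\rangle_n=\sum_w\inv_w\bigl((A-A_w)\cup b\bigr).
\end{equation}
Up to sign this is the Cassels--Tate pairing of the images of $a$ and $b$ in $\Sha(E_n/k)$; see \cite{C4} and \cite[\S\S3, 6]{MS}. That pairing is alternating and Galois invariant, and its kernel is the divisible subgroup. Dual isogenies are adjoint for it, and the annihilator of $\Sha[\lambda]$ is $\lambda\Sha$. In particular the radical of $S(n)$ is $\lambda S^{(\lambda^2)}(E_n/k)$, and $S(n)^+$ is orthogonal to $S(n)^-$.

We identify the geometric points of $E_m$ and $E_{mu}$ by $(x,y)\mapsto(\sqrt[3]u^{\,2}x,uy)$. The Galois action on $E_{mu}$ then becomes
\begin{equation}\label{action}
P\longmapsto[\zeta]^{\kappa_u(g)}gP.
\end{equation}

For $a,b\in S(m)$ the class $a\cup b$ is locally trivial, so $a\cup b=\partial\eta_{ab}$ for a cochain $\eta_{ab}:G_k\to\FF$. This equation gives
\begin{equation}\label{comm}
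\eta_{ab}([g,h])=a(h)b(g)-a(g)b(h).
\end{equation}
It also gives $\eta_{ab}(gh)=\eta_{ab}(g)+\eta_{ab}(h)$ whenever $g$ or $h$ lies in the common kernel of $a$ and $b$. So on that kernel $\eta_{ab}$ is a homomorphism, invariant under conjugation by $G_k$.

\begin{lemma}\label{variation}
Suppose that $a,b\in S(m)$ are locally trivial on $\mathcal R$, and that $\eta_{ab}$ factors through an extension unramified outside $\Sigma$. Then
$$\langle a,b\rangle_{mu}-\langle a,b\rangle_m=\sum_{w\in\mathcal R}w(u)\,\eta_{ab}(\Frob_w).$$
\end{lemma}

\begin{proof}
Take lifts $A,A_w$ for $m$ and $A',A'_w$ for $mu$, with $A'_w=A_w$ for $w\in\Sigma$. The cochains $e=A'-A$ and $e_w=A'_w-A_w$ take values in $\FF$, and by \eqref{action} they have coboundary $-\kappa_u\cup a$. Hence
$$z=e\cup b-\kappa_u\cup\eta_{ab},\qquad z_w=e_w\cup b-\kappa_u\cup\eta_{ab}$$
are cocycles. The difference of the pairings is $\sum_w\inv_w(z-z_w)=-\sum_w\inv_wz_w$. We have $z_w=0$ on $\Sigma$, and $z_w$ is unramified outside $\Sigma\cup\mathcal R$. On $\mathcal R$ we have $z_w=-\kappa_u\cup\eta_{ab}$.
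\end{proof}

\begin{lemma}\label{structure}
Let $n\in F^*$ be admissible. Suppose $S(n)=\langle\kappa_n\rangle\oplus\langle\chi\rangle\oplus V_0$, where $\kappa_n\ne0$, $V_0$ is stable, and the pairing is non-degenerate on $V_0$. Then $E_n(k)$ has rank $2$, and $\Sha(E_n/k)[3^\infty]=\Sha(E_n/k)[\lambda]\simeq V_0$. If $\zeta\notin F$, then $E_n(F)$ has rank $1$, $\Img\du\delta=\langle n\rangle$, and
$$\Sha(\du E_n/F)[3^\infty]=\Sha(\du E_n/F)[\du\phi]\simeq V_0^+,\quad
\Sha(E_n/F)[3^\infty]=\Sha(E_n/F)[\phi]\simeq V_0^-.$$
\end{lemma}

\begin{proof}
The image of $E_n(k)$ in $S(n)$ contains $\kappa_n$ and $\chi$ and lies in the radical, so it equals $\langle\kappa_n,\chi\rangle$. This gives the rank over $k$, and $\Sha[\lambda]\simeq V_0$. If $s\in\Sha[\lambda^2]$, then $\lambda s\in\Sha[\lambda]$ is orthogonal to $\Sha[\lambda]$, so $\lambda s=0$. The assertions over $F$ follow from \eqref{rank} and the injectivity of restriction to $k$ on $3$-primary parts.
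\end{proof}

\section{Class groups and Shafarevich--Tate groups}\label{sha}

Cassels \cite{C6} showed that $\Sha[3]$ is unbounded among curves of $j$-invariant $0$ over $\Q$. Jha, Majumdar and Shingavekar \cite{JMS} bound $3$-isogeny Selmer groups by class groups of quadratic extensions, and Koymans and Smith \cite{KS} determine the distribution of $3$-Selmer ranks of cubic twists over $\Q$. Closest to our results are two recent papers. Wu and Zhu \cite{WZ} construct cubic twists over $\Q$ of rank $2$ with $\Sha[3^\infty]\simeq(\Z/3\Z)^{2m}$, and Xu \cite{Xu} prescribes $\Sha[3^\infty]$ in rank $0$ over $\Q(\zeta)$. Curves of rank $1$ over every number field were found by Koymans and Pagano \cite{KP} and by Zywina \cite{Zy}. (We have not been able to consult the sequel \cite{Koz2} of \cite{Koz}.)

The twisting method of Lemma \ref{twist} is that of Mazur and Rubin \cite{MR}. Formulas like that of Lemma \ref{variation} go back to Smith \cite{Sm}, and versions over $\Q$ are in \cite{KS} and \cite{WZ}. The device of prescribing the whole pairing by one central Frobenius element also appears in \cite{WZ}.

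In \cite{KP,WZ,Zy} the rational points come from prime values of linear forms. Here $K$ is given in advance, and the admissible numbers are the values of an irreducible binary cubic form. We control those values by the following theorem, which is proved in \S\ref{construction}.

\begin{theorem}\label{primes}
Let $L/K$ be a finite Galois extension, $\bg$ a trace-zero id\`ele, and $\Sigma$ a finite set of places of $F$. Let $g_1,g_2\in\Gal(L/K)$ satisfy $\rec(\bg)g_1g_2=1$ in $\Gal(L/K)^{\rm ab}$. Then there is $\gamma\in K^*$, arbitrarily close to $\gamma_v$ at the finite places $v\in\Sigma$, with
$$\Tr\gamma=0,\qquad(\gamma)=\fr i(\bg)\,\fr q_1\fr q_2.$$
Here $\fr q_1,\fr q_2$ are primes of degree one, lying over distinct primes of $F$ outside $\Sigma$, and $\fr q_i$ is unramified in $L$ with Frobenius conjugate to $g_i$.
\end{theorem}

We first identify the class group.

\begin{lemma}\label{genus}
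Let $F=\Q$. Then ${}_{\N}\Cl_K^G[3]=C_K$. Let $\Phi_K\subset\Q^*/\Q^{*3}$ consist of the products of ramified primes which are norms from $K$. The map sending $d$ to the class of the ideal $\fr A$ with $\fr A^3=d\OO_K$ is a surjection $\Phi_K\to C_K$ with kernel of order $3$.
\end{lemma}

\begin{proof}
By definition ${}_{\N}\Cl_K^G[3]$ consists of the invariant classes of ideals $\fr A$ with $\fr A^3=(\beta)$ and $\N\beta=1$. Invariant classes are killed by $3$, the ideals of norm $1$ are the ideals $\fr B^{\sigma-1}$, and $\N(-1)=-1$. This gives the first assertion. It also shows that the class of $\fr A$ lies in $\Cl_K^{\sigma-1}$ exactly when $\N\fr A$ is generated by the norm of an element. By genus theory $\Cl_K^G$ is generated by the $r$ ramified primes and has order $3^{r-1}$. The second assertion follows.
\end{proof}

\begin{example}\label{ex}
For $t=-27$ we have $t^2+3t+9=657\notin\Q_3^{*3}$ and $C_K\simeq\Z/3\Z$, and both Selmer groups have dimension $2$ \cite[Theorem 1.3, Example 5.5]{Koz}. But $\du{\X_t}$ is the curve $x^3+y^3=657$, which has rank $3$ \cite{ER}. By \eqref{rank} the left side of \eqref{kozuma} is zero. So \eqref{kozuma} does not hold for all $t$.
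\end{example}

The proofs of the theorems have two steps. We first make the Selmer group large, and then cut it down to a chosen subspace.

\begin{proposition}\label{enlarge}
Let $\bg$ be a trace-zero id\`ele. Let $V\subset\Hom(G_k,\FF)$ be a finite stable subspace containing $\chi$, whose image at $w$ lies in $\W_w(\N\gamma_v)$ for all $v$ and all $w\mid v$. Then there are admissible $m\in F^*$ with $V\subset S(m)$, $\tau(m)=\tau(\bg)$, and $\dim S^{(\du\phi)}(\du E_m/F)$ as large as we please.
\end{proposition}

\begin{proof}
Let $L\supset kK$ be the extension of $k$ cut out by $V$. It is Galois over $F$. Let $\Sigma$ contain the places above $6\infty$, those ramified in $L$, and those where $\gamma_v$ is not a unit. By Chebotarev's theorem there is a principal prime $v=(z)\notin\Sigma$ which splits completely in $L$, with $z$ a cube at each place of $\Sigma$. Replace $\gamma_v$ by $(z,1,-1-z)$, whose norm lies in $zF_v^{*3}$, and replace $V$ by $V\oplus\langle\kappa_z\rangle$. By Lemma \ref{local} this preserves the hypotheses and the value $\tau(\bg)$. Repeat this as often as desired, enlarging $L$ and $\Sigma$ accordingly.

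The cubic characters of $\Gal(L/K)$ come from the characters $b$ of $G_F$ which lie in $V$. Such a $b$ kills $W_v(\N\gamma_v)$, which contains $\N\gamma_v$. Hence $b$ kills $\rec(\bg)$. If $\zeta\notin F$ there is also the quadratic character of $kK/K$. We can make it kill $\rec(\bg)$ by multiplying one $\gamma_v$ by an element of $F_v^*$ which is not a local norm from $k$. This changes $\N\gamma_v$ by a cube, and we add $v$ to $\Sigma$. Now $\rec(\bg)=1$ in $\Gal(L/K)^{\rm ab}$.

Apply Theorem \ref{primes} with $g_1=g_2=1$, and put $m=\N\gamma$. Then $m\in\N\gamma_v\cdot F_v^{*3}$ for $v\in\Sigma$. Outside $\Sigma$, $m$ is a unit except at two primes which split completely in $L$. So $V\subset S(m)$ and $\tau(m)=\tau(\bg)$.
\end{proof}

\begin{proposition}\label{cut}
Let $m\in F^*$ be admissible, and let $V=\langle\chi\rangle\oplus V_0\subsetneq S(m)$ with $V_0$ stable. Let $\Theta$ be an alternating form on $V_0$. If $\zeta\notin F$, assume that $\Theta(V_0^+,V_0^-)=0$ and that
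$$s:=\dim S(m)^+/V^+\ge2,\qquad j:=\dim V_0^+-\dim V_0^--\tau(m)\ge0.$$
Then there are admissible $n$, in infinitely many classes modulo cubes, such that $S(n)=\langle\kappa_n\rangle\oplus V$ and $\langle\ ,\ \rangle_n=\Theta$ on $V_0$.
\end{proposition}

\begin{proof}
We choose elements $g_1,\dots,g_r\in G_K$ and exponents $\epsilon_i\in\{1,2\}$, with $r\ge2$ and $\epsilon_1=\epsilon_2=1$. The elements $h_i=g_i^{\epsilon_i}$ will lie in $G_k$ and will be killed by $V$.

If $\zeta\in F$, let $r=1+\dim S(m)/V$ and let all $\epsilon_i=1$. Choose $h_2,\dots,h_r$ to give a basis of the dual of $S(m)/V$, and put $h_1=(h_2\cdots h_r)^{-1}$.

If $\zeta\notin F$, let $r=s+j$, so that $\dim S(m)^-/V^-=r-1$. For $i\le s$ take $\epsilon_i=1$. For $i>s$ take $\epsilon_i=2$ and $g_i=cg_i'$ with $g_i'\in G_k$. In the latter case $b(h_i)=0$ for $b\in S(m)^+$, and $b(h_i)=2b(g'_i)$ for $b\in S(m)^-$. So we can choose $h_2,\dots,h_r$ to give a basis of the dual of $S(m)^-/V^-$, with $h_2,\dots,h_s$ independent in the dual of $S(m)^+/V^+$. Put
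$$h_1=(h_2\cdots h_r)^{-1}[g,c],$$
where $g\in G_k$ is killed by $V$. By \eqref{sign}, $b([g,c])=2b(g)$ for $b\in S(m)^+$. Hence we can choose $g$ so that $h_1,\dots,h_s$ give a basis of the dual of $S(m)^+/V^+$.

In both cases $h_1\cdots h_r\in[G_K,G_K]$. All these properties persist when $h_1$ is multiplied by commutators of $G_{kK}$.

Take a basis $b_1,\dots,b_l$ of $V_0$, consisting of eigenvectors of $c$ if $\zeta\notin F$, and put $\eta_{\mu\nu}=\eta_{b_\mu b_\nu}$ for $\mu<\nu$. Let $L\supset k$ be a finite Galois extension of $F$ through which $S(m)$ and the $\eta_{\mu\nu}$ factor. Write $m=\N\gamma_0$ with $\Tr\gamma_0=0$. Let $\Sigma$ contain the places above $6\infty$, those ramified in $L$, and those where $\gamma_0$ is not a unit.

For $i\ge3$ choose primes $\fr q_i$ of $K$ of degree one with Frobenius $g_i$ in $L$, lying over distinct primes $v_i\notin\Sigma$. Let $\pi_i$ be a uniformizer at $v_i$. Let $\bg$ have the component $(\pi_i^{\epsilon_i},1,-1-\pi_i^{\epsilon_i})$ at $v_i$, the first coordinate belonging to $\fr q_i$, and the component $\gamma_0$ at all other places. Then $\rec(\bg)=h_3\cdots h_r$, so Theorem \ref{primes} applies to $\bg$, $g_1$, $g_2$ and $\Sigma\cup\{v_3,\dots,v_r\}$. It gives an admissible $n=\N\gamma=mu$, where $u$ is a cube at each place of $\Sigma$ and $(u)=\prod_{i=1}^r\N\fr q_i^{\epsilon_i}$.

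The Frobenius elements at the primes of $\mathcal R$ are the $h_i$, together with $\bar h_1,\dots,\bar h_s$ if $\zeta\notin F$. Their common kernel in $S(m)$ is $V$, and their number is $1+\dim S(m)/V$. By Lemma \ref{twist}, $S(n)=\langle\kappa_n\rangle\oplus V$.

By Lemma \ref{variation}, $\langle b_\mu,b_\nu\rangle_n$ depends only on $m$ and the $h_i$. Let $t_1,\dots,t_l\in G_{kK}$ be dual to $b_1,\dots,b_l$, and multiply $h_1$ by $[t_\mu,t_\nu]$. By \eqref{comm} and \eqref{sign}, the $(\mu,\nu)$ entry of the pairing changes by $-1$ if $\zeta\in F$. It changes by $-2$ if $\zeta\notin F$ and $b_\mu,b_\nu$ have the same sign. The other entries above the diagonal do not change, and entries of mixed sign are always zero. So a suitable initial choice of $h_1$ gives the form $\Theta$. Enlarging $\Sigma$ gives infinitely many classes $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
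A finite group $\Sha[3^\infty]$ has square order, so $a$ and $b$ must be even. In (ii) they must be equal. In (i), suppose that $\X_t\simeq E_n$ has rank $1$ and that $n$ is not a cube, which excludes only one curve. Then $\chi\in\Img\delta$ by \cite[Remark 4.2]{Koz}, and $n\in\Img\du\delta$. By \eqref{rank} both images have dimension $1$. Hence $a-b=\tau(n)$, which is at least $\tau(K/F)$ by Lemmas \ref{adm} and \ref{min}.

For the converse take a trace-zero id\`ele $\bg$, with $\tau(\bg)=\tau(K/F)$ in case (i). By Lemma \ref{adm}, Proposition \ref{enlarge} applies to $V=\langle\chi\rangle$. It gives an admissible $m$ with $S(m)$ as large as we please. In case (i) both $S(m)^+$ and $S(m)^-$ are large, since $\tau(m)$ is fixed. Choose $V_0\subset S(m)$, not containing $\chi$, with $\dim V_0^+=a$ and $\dim V_0^-=b$ in case (i), and with $\dim V_0=a$ in case (ii). Apply Proposition \ref{cut} with $\Theta$ non-degenerate. Lemmas \ref{structure} and \ref{adm} complete the proof.
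\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
For a prime $p$ ramified in $K$ let $n_p\in\Q_p^*$ be a local norm of valuation $2$. By Lemma \ref{local}, $W_p(n_p)=\langle n_p\rangle$. As $\#\Q_p^*/\Q_p^{*3}=9$, this is the whole group of local norms modulo cubes. If $3$ is unramified take $n_3=2$, so that $W_3(n_3)$ is the group of unit classes. In each case $\chi$ kills $W_p(n_p)$, so $n_p=\N\gamma_p$ with $\Tr\gamma_p=0$. At the other places choose $\gamma_p$ as in the proof of Lemma \ref{min}. Then $\tau(\bg)=0$, and $\Phi_K$ maps into $W_p(\N\gamma_p)$ for every $p$.

Let $V_0^+\subset\Phi_K$ be a subspace which maps isomorphically onto $C_K$. Proposition \ref{enlarge} gives an admissible $m$ with $V_0^+\subset S(m)^+$, $\tau(m)=0$, and $S(m)^\pm$ large. Choose $V_0^-\subset S(m)^-$ of dimension $\dim C_K$, not containing $\chi$. Apply Proposition \ref{cut} with $\Theta$ of maximal rank on $V_0^+$ and on $V_0^-$. If $\dim C_K$ is even, Lemmas \ref{structure} and \ref{adm} give the theorem.

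If $\dim C_K$ is odd, we apply Proposition \ref{odd} below to the twist just obtained. This gives infinitely many curves $E=E_n$ of Selmer corank $1$ with $S(n)=\langle\kappa_n\rangle\oplus\langle\chi\rangle\oplus V_0$ and $\Img\du\delta=\langle n\rangle$. So $\Sha(\du E/\Q)[\du\phi]\simeq V_0^+\simeq C_K$. Since $\chi\in S(n)$, the curve $D_n$ is everywhere locally soluble. Hence $n=\N\beta$ with $\beta\in K^*$ by Hasse's theorem, and $D_n$ is isomorphic to the section $\Tr\bigl(\beta(x+y\alpha_1+z\alpha_2)\bigr)=0$ of $\X$. By Proposition \ref{odd} its class in $\Sha(E/\Q)[3^\infty]$ is divisible. If that group is finite, then the rank is $1$ and $D_n$ has a rational point, and Lemma \ref{adm} applies.
\end{proof}

\begin{remark}
If $\dim C_K$ is odd we may instead take $V_0^+=\Phi_K$, which has even dimension. This gives, unconditionally, infinitely many $\X_t$ of rank $1$ for which $\Sha(\du{\X_t}/\Q)[3^\infty]\simeq\Phi_K$ is an extension of $C_K$ by $\Z/3\Z$.
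\end{remark}

\begin{remark}
Let $\zeta\notin F$. If $\X_t\simeq E_n$ has rank $1$ and finite $\Sha[3^\infty]$, and $n$ is not a cube, then $a=\dim\Sha[\du\phi]$ and $b=\dim\Sha[\phi]$ satisfy $a-b\ge\tau(K/F)$. They also satisfy $a\equiv b\pmod2$, because $3^{a-b}$ is the ratio of the orders of the two $3$-primary groups. Conversely, Propositions \ref{enlarge}, \ref{cut} and \ref{odd} show that every such pair occurs infinitely often, if $\Sha[3^\infty]$ is finite in Selmer corank $1$. Granting \cite{OA}, the pairs which occur for any given cyclic cubic field over $\Q$ are therefore exactly those with $a\ge b$ and $a\equiv b\pmod2$.
\end{remark}

\section{The third descent}\label{third}

An alternating form on a space of odd dimension is degenerate, so the odd case needs one more descent. We compare four twists at a time, following an idea of Smith \cite{Sm}.

\begin{proposition}\label{odd}
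Let $\zeta\notin F$, and let $m\in F^*\setminus F^{*3}$. Suppose $S(m)=\langle\kappa_m\rangle\oplus V$ with $V$ stable. Suppose that the radical of $\langle\ ,\ \rangle_m$ on $V$ has a basis $\chi,\psi,d$ with $\psi\in V^-$ and $d\in V^+$. Then there are infinitely many classes $n\in F^*/F^{*3}$ such that $S(n)=\langle\kappa_n\rangle\oplus V$, $\Img\du\delta=\langle n\rangle$, and the divisible part of the $3^\infty$-Selmer group of $E_n/F$ has corank $1$ and contains the image of $\chi$.
\end{proposition}

\begin{proof}
\textbf{[Auxiliary primes]} Call $n$ \emph{good} if $\kappa_n\neq0$, $S(n)=\langle\kappa_n\rangle\oplus V$, and $\langle\ ,\ \rangle_n=\langle\ ,\ \rangle_m$ on $V$. Let $\Sigma$ contain the places above $3\infty$, those where $m$ is not a unit, and those where some $\eta_{ab}$ with $a,b\in V$ ramifies.

Let $g\in G_k$ be killed by $V$, with $\kappa_m(g)=1$, and put $g_0=[g,c]$. Then $V$ kills $g_0$, and $\kappa_m(g_0)=2$. Moreover $\eta_{ab}(g_0)=\eta_{ab}(g)-\eta_{ab}(\bar g)=-\eta_{ab}(\bar g_0)$. Since $g_0$ acts trivially on every ray class field of $F$, there are infinitely many prime elements $p$ of $F$ which are cubes at all places of $\Sigma$ and have Frobenius $g_0$ in any given finite Galois extension. By Lemmas \ref{twist} and \ref{variation}, $mp$ is good. Fix nine such elements $p_1,\dots,p_9$, generating distinct primes.

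For good $n$, each of $d,\chi,\psi$ lies in the radical of $S(n)$, and so lifts to $S^{(\lambda^2)}(E_n/k)$. Choose cocycles $\tilde d_n$ and $\tilde b_n$ for these lifts, where from now on $b\in\{\chi,\psi\}$. Put
$$f_b(n)=\langle\tilde d_n,b\rangle_n.$$
This does not depend on the lift, since $b$ is orthogonal to $S(n)$. Our aim is a good $n$ with $f_\chi(n)=0$ and $f_\psi(n)\ne0$.

For $u$ a cube at the places of $\Sigma$, with $mu$ good, put $e_u=\tilde d_{mu}-\tilde d_m$ and $e_{u,b}=\tilde b_{mu}-\tilde b_m$. These cochains take values in $\FF$, and
$$\partial e_u=-\kappa_u\cup d,\qquad\partial e_{u,b}=-\kappa_u\cup b.$$
At $w\in\Sigma$ they are characters in $\W_w(m)$, and they are unramified outside $\Sigma$ and $u$.

By averaging over $\Gal(k/F)$ we may take the $\tilde d_n$ to be cocycles on $G_F$, with $\lambda\tilde d_n$ independent of $n$. As \eqref{action} holds on $G_F$, we then have $e_u(g'h')=e_u(g')+e_u(h')$ for $g',h'\in G_F$ whenever one of them lies in the common kernel of $\kappa_u$ and $d$ in $G_k$. Hence
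\begin{equation}\label{invariant}
e_u(\bar h)=e_u(h)\qquad\text{if } h\in G_k \text{ and }\kappa_u(h)=d(h)=0.
\end{equation}

\textbf{[The second difference]} Fix $p=p_i$ and $b$. Let $G_k$ act on $P=\FF^2$ by $g(x_0,x_1)=(x_0,x_1+\kappa_p(g)x_0)$. This preserves the form $x_1y_0-x_0y_1$, which we use for cup products. Both $\mathbf a=(d,e_p)$ and $\mathbf b=(b,e_{p,b})$ are cocycles with values in $P$. The class $\mathbf a\cup\mathbf b$ vanishes on $\Sigma$ because $\W_w(m)$ is isotropic. It vanishes above $p$ because $d$ and $b$ do, and it is unramified elsewhere. So $\mathbf a\cup\mathbf b=\partial\eta_{p,b}$ for a cochain $\eta_{p,b}$.

Let $q$ be a further prime element of $F$, split in $k$, such that $mq$ and $mpq$ are good. Assume that $q$ is a cube at the places of $\Sigma$, at $p$, and at the places where $\eta_{p,b}$ ramifies. Assume also that $V$, $\kappa_p$, $e_p$ and $e_{p,b}$ vanish on $G_w$ for $w\mid q$. We claim that
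\begin{equation}\label{square}
f_b(mpq)-f_b(mp)-f_b(mq)+f_b(m)=\sum_{w\mid q}\eta_{p,b}(\Frob_w).
\end{equation}

The cochain $A=\tilde d_m+e_p+e_q$ is a cocycle for $E_{mpq}$ which lifts $d$. It is Kummer at all $w\nmid p$. At $w\mid p$ it differs from the Kummer cocycle $\tilde d_{mp}$ by the unramified character $e_q$. As $\kappa_{mpq}$ comes from a point, \eqref{CT} gives
$$0=\langle d,\kappa_{mpq}\rangle_{mpq}=-\sum_{w\mid p}e_q(\Frob_w).$$
The two terms are equal by \eqref{invariant}, so both vanish. Thus $e_q$ is zero above $p$, and we may compute $f_b(mpq)$ with $A$.

Lift the four cocycles $A,\tilde d_{mp},\tilde d_{mq},\tilde d_m$ to $E[\lambda^3]$ as in \eqref{CT}. Let $\theta$ be the sum of the global lifts with signs $+,-,-,+$, and let $\theta_w$ be the same sum of the local lifts. These cochains take values in $\FF$, and the left side of \eqref{square} is $\sum_w\inv_w((\theta-\theta_w)\cup b)$. Adding the four cocycle relations and using \eqref{action}, we find
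$$\partial\theta=-(\kappa_p\kappa_q)\cup d-\kappa_q\cup e_p-\kappa_p\cup e_q,$$
where $\kappa_p\kappa_q$ is the pointwise product. The same holds for $\theta_w$. Equivalently, the $P$-valued cochains $\mathbf e=(e_q,\theta)$ and $\mathbf e_w=(e_q,\theta_w)$ have coboundary $-\kappa_q\cup\mathbf a$. Also $(\theta-\theta_w)\cup b=(\mathbf e-\mathbf e_w)\cup\mathbf b$. As in Lemma \ref{variation}, reciprocity turns the left side of \eqref{square} into
$$\sum_w\inv_w\bigl(\kappa_q\cup\eta_{p,b}-\mathbf e_w\cup\mathbf b\bigr).$$
For $w\in\Sigma$ we have $\kappa_p=\kappa_q=0$, and all coordinates of $\mathbf e_w$ and $\mathbf b$ lie in $\W_w(m)$, so the term is zero. For $w\mid p$ it is zero because $\kappa_q=e_q=b=0$. For $w\mid q$ we have $\mathbf b=0$, and the term is $\eta_{p,b}(\Frob_w)$. The remaining cocycles are unramified. This proves \eqref{square}.

\textbf{[Choice of $q$]} Complete $\chi,\psi,d,\kappa_m,\kappa_{p_1},\dots,\kappa_{p_9}$ to a basis of eigenvectors of $S(m)+\sum_i\langle\kappa_{p_i}\rangle$. Let $g_b,g_d,g_i\in G_k$ represent the elements of the dual basis which belong to $b,d,\kappa_{p_i}$. Take $g$ as in the first step, now also killed by every $\kappa_{p_i}$. By \eqref{invariant}, every $e_{p_i}$ kills $[g,c]$. Multiplying $g$ by $[g_i,g_b]$ changes $e_{p_i,b}([g,c])$ by $2$, by \eqref{comm} and \eqref{sign}, and leaves the values for the other pairs $(i,b)$ unchanged. So we may assume that every $e_{p_i,b}$ kills $[g,c]$, and hence also its conjugate. Now put
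$$g_0=[g,c]\prod_{i,b}t_{i,b}^{\nu_{i,b}},\qquad t_{i,b}=[g_b,[g_i,g_d]].$$
Triple commutators are killed by all characters and by the cochains $\eta_{ab}$, $e_{p_i}$, $e_{p_i,b}$. So, as in the first step, there are infinitely many $q$ with Frobenius $g_0$ which satisfy the assumptions of \eqref{square} for all $i$ and $b$.

On $h=[g_i,g_d]$, the cocycles belonging to a pair $(i',b')$ take the values $\mathbf a(h)=(0,\delta_{ii'})$ and $\mathbf b(h)=0$. Both $g_b$ and $h$ act trivially on $P$, so the computation leading to \eqref{comm} gives $\eta_{p_{i'},b'}(t_{i,b})=\delta_{ii'}\delta_{bb'}$. By \eqref{sign} the value on $\bar t_{i,b}$ is the same. The right side of \eqref{square} for $(p_i,b)$ is therefore a constant plus $2\nu_{i,b}$.

Choose the $\nu_{i,b}$ so that the nine vectors
$$\Bigl(f_b(mp_i)+\sum_{w\mid q}\eta_{p_i,b}(\Frob_w)\Bigr)_{b=\chi,\psi}$$
exhaust $\FF^2$. By \eqref{square} the vectors $(f_b(mp_iq))_b$ are their translates by a common vector. Hence some $n=mp_iq$ has $f_\chi(n)=0$ and $f_\psi(n)\ne0$.

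\textbf{[Conclusion]} The group $\Img\du\delta$ lies in the radical $\langle\kappa_n,d\rangle$ of $S(n)^+$. It does not contain $d$, for otherwise $\tilde d_n$ could be taken to come from a point, and $f_\psi(n)$ would vanish. So $\Img\du\delta=\langle n\rangle$.

Let $X$ be the $3^\infty$-Selmer group of $E_n/F$. The $3$-Selmer group is an extension of $\langle\kappa_n,d\rangle$ by $V^-$, and $X[3]$ is its quotient by the class of $(0,0)$. So $X[3]=V^-\oplus\langle\tilde d_n\rangle$. By the choice of $n$, the radical of the Cassels--Tate pairing on $X[3]$ is $\langle\chi\rangle$. Write $X=X_{\rm div}\oplus B$, where $B$ is finite with a perfect alternating pairing. That radical equals $X_{\rm div}[3]\oplus(B[3]\cap3B)$, and the second summand has even dimension. Hence $X_{\rm div}[3]=\langle\chi\rangle$.
\end{proof}

\section{Construction of elements of trace zero}\label{construction}

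This section proves Theorem \ref{primes}. Over $\Q$, Heath-Brown and Moroz \cite{HB,HM} showed that irreducible binary cubic forms take prime values. We need an arbitrary ground field and non-abelian conditions, but we can afford two primes. The equation $\Tr(xy)=0$ is then bilinear, and a Type II estimate is enough. The use of Cauchy's inequality and the vector product below comes from \cite{HB}. A related bilinear equation in norms is treated in \cite{BH}.

In this section $d=[F:\Q]$, and $\NN$ denotes the absolute norm. We use Mitsui's theorem \cite{Mit} in the following form; see \cite{Kai} for a modern account. Let $\fr a$ be a fractional ideal of a number field $M$, and let $C>0$. Let $\Omega\subset M\otimes\R$ be a convex set in the ball of radius $X$. Let $\NN\fr q\le(\log X)^C$, and fix a class which generates $\fr a/\fr q\fr a$. Then
$$\sum_\xi\log\NN(\xi\fr a^{-1})=\frac{c_{\fr a}\,\mathrm{vol}(\Omega)}{\#(\OO_M/\fr q)^*}+O\bigl(X^{[M:\Q]}(\log X)^{-C}\bigr),\qquad c_{\fr a}>0,$$
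where $\xi$ runs over the elements of that class in $\Omega$ for which $\xi\fr a^{-1}$ is prime.

\subsection{Reduction to a bilinear equation}

Let $M_i$ be the fixed field of $g_i$. Choose an id\`ele $\xi_i$ of $M_i$ with $\rec(\xi_i)=g_i^{-1}$ in $\Gal(L/M_i)$. By the hypothesis and Artin reciprocity, after multiplying $\xi_1$ by a norm from $L$ we can write
$$\bg=x^0y^0,\qquad x^0=\N_{M_1/K}\xi_1,\qquad y^0=\vartheta\,\N_{M_2/K}\xi_2,\qquad\vartheta\in K^*.$$
Remove the infinite places from $\Sigma$. Enlarge it to contain the primes above $6$, those ramified in $L$, and those above which $\vartheta$, $\xi_1$ or $\xi_2$ is not a unit. Let $\fr m$ be a high power of the product of the primes in $\Sigma$.

Let $\mathcal P_i$ be the set of $\xi\in M_i^*$ such that $\xi/\xi_i\equiv1\pmod{\fr m}$ above $\Sigma$, and $(\xi)=\fr i(\xi_i)\fr P_\xi$ with $\fr P_\xi$ a prime of absolute degree one. By reciprocity $\fr P_\xi$ has Frobenius $g_i$, and so does the prime of $K$ below it. It suffices to find $\xi\in\mathcal P_1$ and $\xi'\in\mathcal P_2$, with $\NN\fr P_\xi\ne\NN\fr P_{\xi'}$, such that
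$$x=\N_{M_1/K}\xi\quad\text{and}\quad y=\vartheta\,\N_{M_2/K}\xi'\quad\text{satisfy}\quad\Tr(xy)=0.$$
We write $x\perp y$ for this relation, and $y^\perp\subset K$ for the plane it defines.

Let $Z$ be large, and put
$$\ell=\log Z,\qquad R=\ell^3,\qquad Q=\ell^{30},\qquad Y=Z^2/Q.$$
We look for $x$ of size $Z$ and $y$ of size $Y$, so the two primes will have different norms. Implied constants may depend on all the data fixed above.

\subsection{The weights}

Put $\Lambda=\fr i(x^0)$ and $K_\infty=K\otimes\R$, with the measure for which $\Lambda$ has covolume $1$. Fix a smooth function $\varphi\ge0$ of compact support in $(M_1\otimes\R)^*$, positive at the infinite component of $\xi_1$. For $x\in\Lambda$ put
$$A(x)=\sum_{\xi\in\mathcal P_1,\ \N_{M_1/K}\xi=x}\varphi\bigl(\xi/Z^{1/[M_1:K]}\bigr)\log\NN\fr P_\xi.$$
The sum has $O(1)$ non-zero terms, so $A\ll\ell$.

Let $\mathbb E$ denote the mean over $\prod_{\fr p}\Lambda_{\fr p}$, where $\fr p$ runs over the primes of $F$. Let $\nu_\Sigma$ be the indicator function of the open set $x^0\N_{M_1/K}(1+\fr m\OO_{M_1})$ in $\prod_{\fr p\in\Sigma}\Lambda_{\fr p}$, the group being completed at $\Sigma$. For $\fr p\notin\Sigma$ let $\nu_{\fr p}$ be the indicator function of the units in $\Lambda_{\fr p}=\OO_{K,\fr p}$. Rescale each of these to have mean $1$. For a squarefree ideal $\fr r$ of $F$ prime to $\Sigma$, put $\nu^\circ_{\fr r}=\prod_{\fr p\mid\fr r}(\nu_{\fr p}-1)$. Then $\nu_{\fr r}^\circ\ll1$ uniformly.

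Let $\fr q$ be an integral ideal of $F$, $j$ a function on $\Lambda/\fr q\Lambda$, and $h$ a function on $K_\infty$. Suppose that $\NN\fr q$, $\sup|j|$ and the $C^1$-norm of $h$ are $\ell^{O(1)}$. Apply Mitsui's theorem in $M_1$ to small boxes and residue classes; primes of higher degree are negligible. For every $C$ we obtain
\begin{equation}\label{equi}
\sum_xA(x)h(x/Z)j(x)=Z^{3d}\int h\rho\cdot\mathbb E\Bigl(j\,\nu_\Sigma\sum_{\fr r\mid\fr q}\nu_{\fr r}^\circ\Bigr)+O(Z^{3d}\ell^{-C}).
\end{equation}
Here $\rho$ is a constant multiple of the push-forward of $\varphi$ by the norm. The norm is a submersion, so $\rho\ge0$ is smooth, has compact support in $K_\infty^*$, and is positive at $x^0_\infty$. At $\fr p\notin\Sigma$ we have used that the norm is surjective on local units.

We compare $A$ with
$$\tilde A(x)=\rho(x/Z)\,\nu_\Sigma(x)\sum_{\NN\fr r\le R}\nu_{\fr r}^\circ(x),$$
and put $f=A-\tilde A$. Then $f\ll R$. Counting lattice points gives \eqref{equi} for $\tilde A$, with the sum restricted to $\NN\fr r\le R$, since the terms with $\fr r\nmid\fr q$ have mean zero. Hence
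\begin{equation}\label{equif}
\sum_xf(x)h(x/Z)j(x)=Z^{3d}\int h\rho\cdot\mathbb E(j\,\nu'_{\fr q})+O(Z^{3d}\ell^{-C}),\quad
\nu'_{\fr q}=\nu_\Sigma\!\!\sum_{\fr r\mid\fr q,\ \NN\fr r>R}\!\!\nu_{\fr r}^\circ.
\end{equation}

\subsection{Two estimates}

The vector product $x\times x'=x^\sigma x'^{\sigma^2}-x^{\sigma^2}x'^\sigma$ identifies $\bigwedge_F^2K$ with $K$, and $x,x'\perp x\times x'$. Let $\Gamma\subset K$ be the image of $\bigwedge^2\Lambda$. The \emph{content} $\fr c(z)$ of $z\in K^*$ is the smallest fractional ideal of $F$ with $z\in\fr c(z)\Gamma$.

Let $\hgt(z)$ be the height, relative to $F$, of the line $Fz\in\mathbb P^2(F)$. Then $\hgt(z)\ll|z|^d/\NN\fr c(z)$. By \cite[Theorems 1 and 3]{Sch} there are $O(T^3)$ lines of height at most $T$, and the intersections of a fixed $\OO_F$-lattice with $Fz$ and with $z^\perp$ have covolume $\asymp\hgt(z)$. Suppose that such an intersection, of rank $e$ over $\OO_F$, contains $e$ vectors of length $O(T)$ independent over $F$. Then it has $O(T^{ed}/\hgt(z))$ points of length $O(T)$. For $z\in\Lambda$ this applies to $z^\perp$ whenever $T\gg|z|$, as one sees by taking vector products of $z$ with a fixed basis.

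Let $\mathcal B$ be the set of $y=\vartheta\,\N_{M_2/K}\xi'$, where $\xi'\in\mathcal P_2$ lies in a small fixed neighbourhood of $\xi_2$ above $\Sigma$, and $\xi'/Y^{1/[M_2:K]}$ lies in a small fixed ball about the infinite component of $\xi_2$. By Mitsui's theorem
\begin{equation}\label{B}
\#\mathcal B\gg Y^{3d}/\ell.
\end{equation}
The elements of $\mathcal B$ are primitive outside $\Sigma$ and close to $y^0$ on $\Sigma$. So they all have the same content $\fr c$.

\begin{lemma}\label{mainterm}
For all but $O(Y^{3d}Q^{-d/2})$ elements $y\in\mathcal B$ we have $\sum_{x\perp y}\tilde A(x)\gg Q^d$.
\end{lemma}

\begin{proof}
Put $\Lambda_y=\Lambda\cap y^\perp$ and $T=Y^{1/2}Q^{-1/4}$. The number of $y$ for which $\Lambda_y$ has a non-zero vector shorter than $T$ is
$$\ll\sum_{\hgt(x)\ll T^d}Y^{2d}/\hgt(x)\ll Y^{2d}T^{2d}=Y^{3d}Q^{-d/2},$$
the sum being over lines. Take any other $y$. The lattice $\Lambda_y$ has covolume $\ll Y^d$. Its last $d$ successive minima are comparable, because it is an $\OO_F$-module of rank $2$. By Minkowski's second theorem it has a fundamental domain of diameter $\ll Y/T=ZQ^{-1/4}$.

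Each function $\nu_\Sigma\nu^\circ_{\fr r}$ has as a period a rational integer which is $O(R)$, and there are $O(R)$ ideals $\fr r$. Comparing the sum with an integral gives
$$\sum_{x\perp y}\tilde A(x)=\frac{Z^{2d}}{\mathrm{covol}\,\Lambda_y}\Bigl(\int_{y^\perp\otimes\R}\rho\cdot\mathbb E_y\nu_\Sigma\sum_{\NN\fr r\le R}\prod_{\fr p\mid\fr r}\mathbb E_y\nu_{\fr p}^\circ+O(R^2Q^{-1/4})\Bigr),$$
where $\mathbb E_y$ is the mean over the completion of $\Lambda_y$. The error term is $O(\ell^{-3/2})$.

The vector $Y\gamma_\infty/y$ is orthogonal to $y$ and close to $x^0_\infty$, so the integral is $\gg1$. For $v\in\Sigma$ the vector $\gamma_v/y$ is orthogonal to $y$ and close to $x_v^0$. As $\nu_\Sigma$ has a fixed period, this gives $\mathbb E_y\nu_\Sigma\gg1$. If $\fr p\notin\Sigma$ has norm $P\le R$, then $y$ is a unit above $\fr p$. Counting units of trace zero modulo $\fr p$ gives
$$\mathbb E_y\nu_{\fr p}^\circ=-(P-1)^{-2}\quad\text{or}\quad-(P^2+P+1)^{-1},$$
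according as $\fr p$ is split or inert in $K$. Since $P\ge5$, the sum over $\fr r$ tends to a positive, absolutely convergent Euler product. Finally $Z^{2d}/Y^d=Q^d$.
\end{proof}

\begin{lemma}\label{variance}
$\displaystyle\sum_{y\in\mathcal B}\Bigl|\sum_{x\perp y}f(x)\Bigr|^2\ll Y^{3d}Q^{2d}\ell^{-2}=Z^{6d}Q^{-d}\ell^{-2}$.
\end{lemma}

\begin{proof}
Choose a smooth $\beta\ge0$ of compact support in $K_\infty^*$, independent of $Z$, with $\beta(y/Y)\ge1$ on $\mathcal B$. The sum is at most
$$\sum_{x,x'}f(x)f(x')\sum_{y\perp x,x',\ \fr c(y)=\fr c}\beta(y/Y).$$
The pairs with $Fx=Fx'$ contribute
$$\ll R^2\sum_{\hgt(x)\ll Z^d}\frac{Z^{2d}}{\hgt(x)^2}\cdot\frac{Y^{2d}}{\hgt(x)}\ll\ell^7Z^{6d}Q^{-2d},$$
where the sum is over lines. This is acceptable.

For the other pairs we have $x\times x'=Dy$ with $D\in F^*$ and $\fr c(x\times x')=D\fr c$. Thus $D\in\fr c^{-1}$, and every conjugate of $D$ is $O(Q)$. There are $O(Q^d)$ such $D$, and their conjugates are $\gg Q^{1-d}$. By M\"obius inversion these pairs contribute $\sum_D\sum_{\fr e}\mu(\fr e)\,U(D,D\fr c\fr e)$, where
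$$U(D,\fr q)=\sum_{x\times x'\in\fr q\Gamma}f(x)f(x')\,\beta\Bigl(\frac{x\times x'}{DY}\Bigr).$$

\textbf{[Large $\fr e$]} An independent pair of vectors of length $O(Z)$ with $\NN\fr c(x\times x')>T$ spans a plane $z^\perp$ with $\hgt(z)\ll Z^{2d}/T$. So the number of such pairs is
$$\ll\sum_{\hgt(z)\ll Z^{2d}/T}Z^{4d}/\hgt(z)^2\ll Z^{6d}/T.$$
An ideal of norm $T$ has $O(T^{1/2})$ divisors. Summing dyadically over $T$, the terms with $\NN\fr e>Q^{6d}$ contribute $\ll Q^dR^2Z^{6d}Q^{-3d}$. This is acceptable too.

\textbf{[Small $\fr e$]} There remain $\ell^{O(1)}$ terms, in each of which $\NN\fr q\le\ell^{O(1)}$. Applying \eqref{equif} in $x$ and then in $x'$ gives, for every $C$,
$$U(D,\fr q)=Z^{6d}I(D)J(\fr q)+O(Z^{6d}\ell^{-C}),$$
where
$$I(D)=\iint\rho(x)\rho(x')\beta\Bigl(\frac{Q\,x\times x'}{D}\Bigr),\qquad
J(\fr q)=\mathbb E_{x,x'}\bigl(\nu'_{\fr q}(x)\nu'_{\fr q}(x')1_{x\times x'\in\fr q\Gamma}\bigr).$$
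At each infinite place of $F$ the map $x'\mapsto x\times x'$ has rank $2$, uniformly for $x$ in the support of $\rho$. Hence $I(D)\ll\NN(D)^2Q^{-2d}$.

Let $i_{\fr p}(x)$ be the largest $i$ with $x\in\fr p^i\Lambda_{\fr p}$. For fixed $x$, the set of $x'$ with $x\times x'\in\fr q\Gamma$ has measure at most $\NN\fr q^{-2}\prod_{\fr p\mid\fr q}\NN\fr p^{2i_{\fr p}(x)}$. By symmetry in $x$ and $x'$,
$$|J(\fr q)|\le\NN\fr q^{-2}\,\mathbb E\Bigl(\nu_{\fr q}'^{\,2}\prod_{\fr p\mid\fr q}\NN\fr p^{2i_{\fr p}}\Bigr).$$
The set $i_{\fr p}\ge i$ has measure $\NN\fr p^{-3i}$, so $\mathbb E(\NN\fr p^{2i_{\fr p}})\le2$. The function $\nu_{\fr p}^\circ$ is $O(1/\NN\fr p)$ on the units, and it is $-1$ on their complement, which has measure $O(1/\NN\fr p)$. So $\mathbb E(\nu_{\fr p}^{\circ2}\,\NN\fr p^{2i_{\fr p}})\ll1/\NN\fr p$. Cauchy's inequality in $\fr r$ now gives
$$J(\fr q)\ll O(1)^{\omega(\fr q)}R^{-1}\NN\fr q^{-2}\ll\ell^{-2}\,\NN\fr q^{-2}.$$
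Here $\omega(\fr q)$ is the number of prime factors of $\fr q$, and we have used the divisor bound together with $\NN\fr q\le\ell^{O(1)}$. With $\fr q=D\fr c\fr e$, the total over $D$ and $\fr e$ is $\ll Z^{6d}\cdot Q^d\cdot Q^{-2d}\ell^{-2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Suppose that $A(x)=0$ whenever $x\perp y$ for some $y\in\mathcal B$. Then $\sum_{x\perp y}f(x)=-\sum_{x\perp y}\tilde A(x)$ on $\mathcal B$. By \eqref{B} and Lemma \ref{mainterm}, the sum in Lemma \ref{variance} is $\gg Y^{3d}Q^{2d}\ell^{-1}$. This is impossible for large $Z$. So there are $y\in\mathcal B$ and $x\perp y$ with $A(x)\ne0$, and $\gamma=xy$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T. D. Browning and D. R. Heath-Brown, Quadratic polynomials represented by norm forms, \emph{Geom. Funct. Anal.} \textbf{22} (2012), 1124--1190.

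\bibitem{BT} A. Burungale and Y. Tian, Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI, arXiv:2612.09147.

\bibitem{C4} J. W. S. Cassels, Arithmetic on curves of genus 1, IV, \emph{J. Reine Angew. Math.} \textbf{211} (1962), 95--112.

\bibitem{C6} J. W. S. Cassels, Arithmetic on curves of genus 1, VI, \emph{J. Reine Angew. Math.} \textbf{214/215} (1964), 65--70.

\bibitem{ER} N. D. Elkies and N. F. Rogers, Elliptic curves $x^3+y^3=k$ of high rank, in \emph{Algorithmic Number Theory}, Lecture Notes in Comput. Sci. \textbf{3076}, Springer, 2004, 184--193.

\bibitem{HB} D. R. Heath-Brown, Primes represented by $x^3+2y^3$, \emph{Acta Math.} \textbf{186} (2001), 1--84.

\bibitem{HM} D. R. Heath-Brown and B. Z. Moroz, Primes represented by binary cubic forms, \emph{Proc. London Math. Soc.} \textbf{84} (2002), 257--288.

\bibitem{JMS} S. Jha, D. Majumdar and P. Shingavekar, $3$-Selmer group, ideal class groups and cube sum problem, arXiv:2207.12487.

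\bibitem{Kai} W. Kai, Notes on Mitsui's Prime Number Theorem with Siegel zeros, arXiv:2209.11816.

\bibitem{KP} P. Koymans and C. Pagano, Elliptic curves of rank one over number fields, preprint, 2025.

\bibitem{KS} P. Koymans and A. Smith, Sums of rational cubes and the $3$-Selmer group, arXiv:2405.09311.

\bibitem{Koz} R. Kozuma, Elliptic curves related to cyclic cubic extensions, \emph{Int. J. Number Theory} \textbf{5} (2009), 591--623. Numbering follows arXiv:0711.0083.

\bibitem{Koz2} R. Kozuma, Elliptic curves related to cyclic cubic extensions II, \emph{Comment. Math. Univ. St. Pauli} \textbf{62} (2013), 31--58.

\bibitem{MR} B. Mazur and K. Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, \emph{Invent. Math.} \textbf{181} (2010), 541--575.

\bibitem{Mit} T. Mitsui, Generalized prime number theorem, \emph{Japan. J. Math.} \textbf{26} (1956), 1--42.

\bibitem{MS} A. Morgan and A. Smith, The Cassels--Tate pairing for finite Galois modules, arXiv:2103.08530.

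\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{OA} OpenAI, The Selmer converse for elliptic curves at every prime, preprint, September 2026, github.com/openai/math.

\bibitem{Sch} W. M. Schmidt, On heights of algebraic subspaces and diophantine approximations, \emph{Ann. of Math.} \textbf{85} (1967), 430--472.

\bibitem{Sm} A. Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, arXiv:2207.05674.

\bibitem{WZ} H. Wu and L. Zhu, Rank-two twists of the Fermat cubic with $3$-primary Tate--Shafarevich group $(\Z/3\Z)^{2m}$, arXiv:2611.29541.

\bibitem{Xu} S. Xu, Tate--Shafarevich groups in cyclic cubic extensions of equal discriminant, arXiv:2612.32072.

\bibitem{Zy} D. Zywina, Rank one elliptic curves and rank stability, preprint, 2025.

\end{thebibliography}

\end{document}
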